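\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4,times}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,{\mathrm d}x}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{Lipschitz bounds without iteration for non autonomous problems with Orlicz--Sobolev coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Eleuteri and Passarelli di Napoli on the local Lipschitz continuity of minimizers of
\[
\mathcal F(w)=\int_\Omega F(x,Dw)\dx,
\]
where the growth of the ellipticity ratio of $F$ is balanced against the Orlicz--Sobolev regularity of $x\mapsto F_\xi(x,\xi)$. The gradient bound follows by applying the Sobolev inequality once, to one truncation of one directional derivative. There is no iteration, and the argument is the same in every dimension $n\ge2$. We obtain the full estimate of the original theorem under slightly weaker assumptions.
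\end{abstract}

\section{Introduction}

This paper concerns gradient bounds for scalar local minimizers of
\begin{equation}\label{functional}
\mathcal F(w)=\int_\Omega F(x,Dw)\dx
\end{equation}
on a bounded open set $\Omega\subset\R^n$, $n\ge2$, when the ellipticity ratio of $F$ may be unbounded. The systematic study of such integrals goes back to Marcellini \cite{M89,M91}. If $F$ depends on $x$, the admissible growth of the ratio is tied to the regularity of the coefficients. For $(p,q)$-growth and coefficients in $W^{1,\sigma}$, $\sigma>n$, Eleuteri, Marcellini and Mascolo \cite{EMM} proved Lipschitz continuity when
\begin{equation}\label{gap}
\frac qp<1+\frac1n-\frac1\sigma .
\end{equation}
A general vectorial theory is due to De Filippis and Mingione \cite{DM}. Coefficients close to $W^{1,n}$ are treated in \cite{CGHP}, equality in \eqref{gap} in \cite{EMMP}, and nearly linear growth in \cite{EP2}.

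Eleuteri and Passarelli di Napoli \cite{EP} recently expressed this balance by a single condition, valid beyond the scale of powers. Our purpose is to give a simpler proof of their theorem. We begin with its hypotheses.

Write $V(\xi)=(1+|\xi|^2)^{1/2}$. Let $F:\Omega\times\R^n\to[0,\infty)$ be a Carath\'eodory function of the form $F(x,\xi)=\tilde F(x,|\xi|)$ and of class $C^2$ in $\xi$. Let $F_\xi$ be weakly differentiable in $x$, with Carath\'eodory derivative $F_{\xi x}$. For a.e.\ $x$ and all $\xi,\zeta\in\R^n$ we require
\begin{align}
F_{\xi\xi}(x,\xi)\zeta\cdot\zeta&\ge\lambda V(\xi)^{p-2}|\zeta|^2,\tag{F1}\\
|F_{\xi_i\xi_j}(x,\xi)|&\le\Lambda V(\xi)^{p-2}g(V(\xi)),\tag{F2}\\
|F_{\xi x}(x,\xi)|&\le h(x)V(\xi)^{p-1}g(V(\xi)).\tag{F3}
\end{align}
Here $p>1$, $\lambda,\Lambda>0$, the function $g:[1,\infty)\to[1,\infty)$ is non decreasing with $g(1)=1$, and $h\ge0$ is measurable. The integrability of $h$ is described by a continuous, strictly increasing, unbounded function $\Phi:[0,\infty)\to[0,\infty)$ and an exponent $\theta\ge n$:
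\begin{equation}\tag{F4}
h^n\Phi(h)^\theta\in L^1_{\loc}(\Omega).
\end{equation}
The inverse $\Phi^{-1}$ is assumed to be defined and positive on $[1,\infty)$ and to satisfy, for some $\mu\in(0,\frac14)$, $c_\Phi>0$ and $t_0\ge1$,
\begin{equation}\tag{F5}
\begin{cases}
t\mapsto\log\Phi^{-1}(e^t)\ \text{ is convex on }[0,\infty),\\
\log\big(e+\Phi^{-1}(t)\big)\le c_\Phi t^\mu\ \text{ for }t>t_0 .
\end{cases}
\end{equation}
Let $2^*=\frac{2n}{n-2}$ if $n\ge3$, let $2^*$ be any number larger than $2$ if $n=2$, and put
\[
\Psi(t)=g^2(t)\,\Phi^{-1}\big(g^2(t)\big),\qquad \kappa=\frac{2^*}{(2^*-2)p}\ \ge\ \frac n{2p}.
\]
The balance condition asks for an increasing bijection $\LL$ of $[0,\infty)$ such that
\begin{equation}\tag{F6}
\Psi^\kappa(t)\le\frac t{\LL(t)}\qquad\text{for }t\ge t_0 .
\end{equation}

\begin{definition}
A function $u\in W^{1,1}_{\loc}(\Omega)$ with $F(x,Du)\in L^1_{\loc}(\Omega)$ is a local minimizer of \eqref{functional} if
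\[
\int_{\operatorname{supp}\varphi}F(x,Du)\dx\le\int_{\operatorname{supp}\varphi}F(x,Du+D\varphi)\dx
\]
whenever $\varphi\in W^{1,1}(\Omega)$ has compact support in $\Omega$.
\end{definition}

For a function $\phi$ on $[0,\infty)$ we write $\phi^*(s)=\sup_{t\ge0}\{st-\phi(t)\}$ for its polar.

\begin{theorem}\label{main}
Assume {\rm(F1)--(F6)} and let $u\in W^{1,p}_{\loc}(\Omega)$ be a local minimizer of \eqref{functional}. Then $u\in W^{1,\infty}_{\loc}(\Omega)$. For concentric balls $B_\rho\Subset B_R\Subset\Omega$ we have
\begin{equation}\label{estimate}
\|Du\|_{L^\infty(B_\rho)}\le(\LL^{-1})^{**}(CE)+\frac{CE}{(R-\rho)^{4\kappa}},
\qquad E=\Big(\int_{B_R}(1+|Du|)^p\dx\Big)^{\frac1p}.
\end{equation}
The constant $C$ depends only on $n,2^*,p,\lambda,\Lambda,\mu,c_\Phi,t_0,\Phi^{-1}(1)$ and an upper bound for $\int_{B_R}h^n\Phi(h)^\theta\dx$.
\end{theorem}

This contains the main theorem of \cite{EP}, where $t_0$ is normalized to $1$. Three further hypotheses are made there which we do not need: the convexity of $\Phi$, the restriction $\theta>2+\mu$ for $n=2$, and monotonicity and limit conditions on $\LL^{-1}(t)/t$.

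The proof in \cite{EP} runs a Moser iteration on a family of weighted second order inequalities, and then a second iteration to absorb the supremum of the gradient. The plane requires a separate argument, based on the Moser--Trudinger inequality and Orlicz duality. The approximation relies on a lemma from \cite{CGM} and on the Lipschitz theorem of \cite{CGHP}. We replace all of this by the following steps.
\begin{itemize}
\item For a regular solution $v$, we choose a point where $1+|Dv|$, suitably weighted, is largest. Near that point we subtract a paraboloid from the derivative of $v$ in the direction of its gradient. On the upper level sets of the resulting function $z$, the quantity $1+|Dv|$ is comparable to a constant, so the energy estimate is that of a linear equation.
\item Among a fixed sequence of level sets $S_j$ of $z$, we choose the one that minimizes $2^j|S_j|$. The Sobolev inequality at this level bounds $|S_1|$ from below, and Chebyshev's inequality gives the a priori estimate.
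\item We regularize $F$ by an explicit formula and pass to the limit by convexity.
\end{itemize}
Apart from basic facts on Sobolev spaces, we quote only the classical interior regularity for smooth equations with standard growth, and we use it only qualitatively.

The ingredients have well known origins. Splitting $h$ at a threshold, and separating the variables in $\Phi^{-1}$ by (F5), are ideas of \cite{EP}; see also \cite{EMMP}. Tracking the ellipticity ratio at the supremum of the gradient is central in \cite{BM}. The weighted maximum point is the device of Heinz \cite{Heinz} and Schoen \cite{Schoen}; it is combined with a level set estimate in \cite[Theorem 5.1]{CS}. Subtracting a paraboloid is customary for equations in non divergence form. Truncations and measures of level sets come from De Giorgi \cite{DG} and Stampacchia \cite{St}, and their use with the $W^{1,1}$ Sobolev inequality is in the spirit of Talenti \cite{Ta}. A recent De Giorgi iteration on a fixed domain, with adapted levels, is in \cite[Section 12]{DM2}. Radial integrands are approximated by truncation in \cite{CGM,DM}. Our contribution is to combine these tools so that two extremal choices take the place of the two iterations.

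\section{Comparison with the model cases}

Two examples show how Theorem \ref{main} is applied. In both we take $\theta=n$ and $t_0=1$.
\begin{enumerate}
\item {\bf Standard growth.} Let $g\equiv1$ and $\Phi(t)=\log^\alpha(1+t)$ with $\alpha>4$. Then (F5) holds with $\mu=1/\alpha$, and (F6) holds with a linear $\LL$. The resulting condition $h\in L^n\log^{n\alpha}L$ is of the type considered in \cite{CGHP,EMMP}. This $\Phi$ is not convex.
\item {\bf $(p,q)$-growth.} Let $g(t)=t^{q-p}$ and $\Phi(t)=t^{(\sigma-n)/n}$, so that (F4) means $h\in L^\sigma_{\loc}$. Then $\Psi^\kappa(t)=t^\beta$ with $\beta=2\kappa(q-p)\sigma/(\sigma-n)$. Under \eqref{gap} we have $\beta<1$, provided $2^*$ is taken large when $n=2$. Thus (F6) holds with $\LL(t)=t^{1-\beta}$, and we find the range of exponents of \cite{EMM}.
\end{enumerate}

\section{Preliminary results}

The letters $c,C$ stand for positive constants which may change between occurrences. Assumptions (F4)--(F6) enter the proof through three elementary inequalities. Set
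\[
\bar h=h\,\Phi(h)^{\theta/n}\in L^n_{\loc}(\Omega).
\]

\begin{lemma}\label{elementary}
We have
\begin{align}
h&\le\Phi^{-1}(s)+\bar h/s&&\text{for }s\ge1,\label{split}\\
\big[\Phi^{-1}(ab)\big]^2&\le\Phi^{-1}(a^2)\exp\big(c_\Phi b^{2\mu}\big)&&\text{for }a\ge1,\ b>t_0,\label{product}\\
\tau\,\Psi^\kappa(M)&\le M+(\LL^{-1})^{**}(\tau)&&\text{for }\tau\ge0,\ M\ge t_0.\label{young}
\end{align}
\end{lemma}

\begin{proof}
Where $h>\Phi^{-1}(s)$ we have $\Phi(h)^{\theta/n}\ge s$, which gives \eqref{split}.

Midpoint convexity in (F5) gives $[\Phi^{-1}(ab)]^2\le\Phi^{-1}(a^2)\Phi^{-1}(b^2)$. The second line of (F5) then gives \eqref{product}.

Finally, let $T=\max\{M,\LL^{-1}(\tau)\}$. Since $\Psi$ and $\LL$ are non decreasing, (F6) yields
\[
\tau\Psi^\kappa(M)\le\LL(T)\Psi^\kappa(T)\le T\le M+\LL^{-1}(\tau).
\]
As $\tau$ is arbitrary, $(\LL^{-1})^*(\Psi^\kappa(M))\le M$. Now \eqref{young} follows from the definition of the bipolar.
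\end{proof}

Note that $(\LL^{-1})^{**}$ is non decreasing and $0\le(\LL^{-1})^{**}\le\LL^{-1}$. We shall also need the following classical result; see \cite[Chapter 4]{LU}, \cite[Chapters 7 and 8]{Giusti} and \cite{To}.

\begin{theorem}\label{classical}
Let $B$ be a ball, let $p>1$, and let $\mathcal A\in C^1(\overline B\times\R^n;\R^n)$ satisfy, for some $L\ge1$,
\[
\mathcal A_\xi(x,\xi)\zeta\cdot\zeta\ge L^{-1}V(\xi)^{p-2}|\zeta|^2,\qquad
|\mathcal A|+|\mathcal A_x|+V(\xi)|\mathcal A_\xi|\le LV(\xi)^{p-1}.
\]
Then every weak solution $v\in W^{1,p}(B)$ of $\operatorname{div}\mathcal A(x,Dv)=0$ belongs to $C^1(B)\cap W^{2,2}_{\loc}(B)$.
\end{theorem}

\section{A Caccioppoli type inequality on level sets}\label{sec:cacc}

In this section and the next we work with regular data on a ball $B_R$. We assume (F5), (F6) and the following.
\begin{itemize}
\item[(R1)] $F$ satisfies (F1)--(F3) in $B_R$, and $F_\xi\in C^1(B_R\times\R^n)$.
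\item[(R2)] Inequality \eqref{split} holds in $B_R$ with some function $\bar h$ such that $\|\bar h\|_{L^n(B_R)}\le H$, where $H\ge1$.
\item[(R3)] $v\in W^{1,p}(B_R)\cap C^1(B_R)\cap W^{2,2}_{\loc}(B_R)$ is a weak solution of $\operatorname{div}F_\xi(x,Dv)=0$.
\end{itemize}
Write $U=1+|Dv|$. Consider a ball $B=B_r(x_0)\Subset B_R$ and a number $K\ge1$ such that
\begin{equation}\label{almostmax}
U\le M:=Km\quad\text{on }\overline B,\qquad\text{where }m:=U(x_0).
\end{equation}
Put $G=g(M)$. Choose a unit vector $\omega$ with $D_\omega v(x_0)=|Dv(x_0)|$, and define on $\overline B$
\[
z=\frac{1+D_\omega v}{m}-\psi,\qquad\psi(x)=K\frac{|x-x_0|^2}{r^2}.
\]
The function $z$ is continuous, and
\begin{equation}\label{zprop}
z(x_0)=1,\qquad z\le0\ \text{ on }\partial B,\qquad \frac m4\le U\le Km\ \text{ on }\Big\{z>\frac14\Big\}.
\end{equation}

\begin{lemma}\label{cacc}
For $\frac14\le a<b$, the function $\varphi=\min\{(z-a)_+,\,b-a\}$ belongs to $W^{1,2}_0(B)$, and
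\[
\int_B|D\varphi|^2\dx\le C\int_{\{z>a\}}\Big(\frac G{r^2}+G^2h^2\Big)\dx,\qquad C=C(n,p,\lambda,\Lambda,K).
\]
\end{lemma}

\begin{proof}
By \eqref{zprop}, $\varphi$ has compact support in $B$. Set $A=F_{\xi\xi}(x,Dv)$ and $f=F_{\xi x}(x,Dv)\,\omega$. Differentiating the equation in the direction $\omega$ gives
\[
\operatorname{div}\big(A(Dz+D\psi)+f/m\big)=0\qquad\text{weakly in }B .
\]
Since $U/\sqrt2\le V(Dv)\le U$, assumptions (F1)--(F3) and \eqref{zprop} show that on $\{z>a\}$
\[
c\,m^{p-2}|\zeta|^2\le A\zeta\cdot\zeta\le Cm^{p-2}G|\zeta|^2,\qquad|f|\le Cm^{p-1}Gh .
\]
We test with $\varphi$. Almost everywhere, either $D\varphi=0$, or $z>a$ and $D\varphi=Dz$. Young's inequality, applied to the symmetric form $A$ in the term containing $\psi$, gives
\begin{align*}
\int_BAD\varphi\cdot D\varphi\dx&=-\int_B\big(AD\psi+f/m\big)\cdot D\varphi\dx\\
&\le\frac12\int_BAD\varphi\cdot D\varphi\dx+C\int_{\{z>a\}}\big(AD\psi\cdot D\psi+m^{-p}|f|^2\big)\dx .
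\end{align*}
Absorb the first term on the right, use $|D\psi|\le2K/r$, and divide by $m^{p-2}$.
\end{proof}

\section{The a priori estimate}

We first show that $U$ must be comparable to $M$ on a set of definite size. The constants in this section depend only on $n,2^*,p,\lambda,\Lambda,\mu,c_\Phi,t_0,\Phi^{-1}(1)$ and $H$, and in the next proposition also on $K$.

\begin{proposition}\label{key}
Under {\rm(R1)--(R3)} and \eqref{almostmax},
\begin{equation}\label{keyest}
M^p\le C\Big(\Psi(M)+\frac G{r^2}\Big)^{\frac n2}\int_BU^p\dx .
\end{equation}
\end{proposition}

\begin{proof}
For $j\ge1$ let
\[
a_j=\frac34-\frac1{2j},\qquad S_j=\{x\in B:\ z(x)>a_j\}.
\]
Each $S_j$ contains the nonempty open set $\{z>\frac34\}$, so $2^j|S_j|\to\infty$. \emph{Fix an index $j$ for which $2^j|S_j|$ is smallest.} Comparing it with the indices $j+1$ and $1$, we get
\begin{equation}\label{choice}
|S_{j+1}|\ge\tfrac12|S_j|,\qquad|S_j|\le2^{1-j}|S_1| .
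\end{equation}
Take $\varphi$ as in Lemma \ref{cacc} with $a=a_j$ and $b=a_{j+1}$. It vanishes outside $S_j$, and on $S_{j+1}$ it equals $a_{j+1}-a_j\ge1/(4j^2)$. By \eqref{choice}, the Sobolev inequality in $W^{1,1}_0$, Lemma \ref{cacc} and H\"older's inequality,
\begin{align*}
\frac1{4j^2}\Big(\frac{|S_j|}2\Big)^{1-\frac1n}\le\|\varphi\|_{L^{\frac n{n-1}}(B)}\le C\int_{S_j}|D\varphi|\dx
&\le C|S_j|^{\frac12}\Big\|\frac{\sqrt G}r+Gh\Big\|_{L^2(S_j)}\\
&\le C|S_j|^{1-\frac1n}\Big\|\frac{\sqrt G}r+Gh\Big\|_{L^n(S_j)} .
\end{align*}
Cancel $|S_j|^{1-1/n}$ and use (R2). For every $s\ge1$ we obtain
\[
1\le C_0\,j^2\Big(\frac{\sqrt G}r+G\,\Phi^{-1}(s)\Big)|S_j|^{\frac1n}+\frac{C_0\,j^2GH}s ,
\]
with $C_0=C_0(n,p,\lambda,\Lambda,K)$. Choose $s=Nj^2G$, where $N=t_0+2C_0H$. The last term is then at most $\frac12$, and \eqref{product} gives
\[
G^2\big[\Phi^{-1}(s)\big]^2\le\Psi(M)\exp\big(c_\Phi N^{2\mu}j^{4\mu}\big).
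\]
Absorbing, squaring and using the second inequality in \eqref{choice}, we arrive at
\[
1\le C\,\Big[j^4\exp\big(c_\Phi N^{2\mu}j^{4\mu}\big)\,2^{-\frac{2j}n}\Big]\Big(\Psi(M)+\frac G{r^2}\Big)|S_1|^{\frac2n}.
\]
Since $4\mu<1$, the factor in square brackets is bounded independently of $j$. Finally, $U\ge M/(4K)$ on $S_1$ by \eqref{zprop}, so $|S_1|\le(4K/M)^p\int_BU^p\dx$. This proves \eqref{keyest}.
\end{proof}

\begin{theorem}\label{apriori}
Under {\rm(R1)--(R3)}, for every $0<\rho<R$,
\[
\sup_{B_\rho}U\le(\LL^{-1})^{**}(CE_v)+\frac{CE_v}{(R-\rho)^{4\kappa}},\qquad E_v=\|U\|_{L^p(B_R)} .
\]
\end{theorem}

\begin{proof}
Let $\delta=(R-\rho)/2$ and $d(x)=(\delta-\operatorname{dist}(x,B_\rho))_+$. The function $d$ is $1$-Lipschitz, has compact support in $B_R$, and takes its maximum value $\delta$ on $B_\rho$. \emph{Let $x_0$ be a maximum point of $d^{4\kappa}U$}, and put $r=d(x_0)/2>0$.

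On the closure of $B_r(x_0)$ we have $d\ge d(x_0)/2$. Hence this ball is compactly contained in $B_R$, and on it $U\le2^{4\kappa}U(x_0)$. So \eqref{almostmax} holds with $K=2^{4\kappa}t_0$, and then $M\ge t_0$.

Now $G/r^2\le G^2+r^{-4}$ and $\Psi(M)\ge\Phi^{-1}(1)G^2\ge\Phi^{-1}(1)>0$. As $\kappa\ge n/(2p)$, Proposition \ref{key} gives
\[
M\le CE_v\big(\Psi(M)+r^{-4}\big)^{\frac n{2p}}\le C_1E_v\big(\Psi^\kappa(M)+r^{-4\kappa}\big).
\]
Multiplying by $2$ and using \eqref{young} with $\tau=2C_1E_v$, we find
\[
M\le(\LL^{-1})^{**}(2C_1E_v)+2C_1E_v\,r^{-4\kappa}.
\]
For $x\in B_\rho$, the choice of $x_0$ gives $U(x)\le(2r/\delta)^{4\kappa}M$. Since $2r\le\delta$, we conclude that
\[
U(x)\le(\LL^{-1})^{**}(2C_1E_v)+2C_1E_v\,(2/\delta)^{4\kappa}.\qedhere
\]
\end{proof}

\section{The approximation}

We return to the assumptions of Theorem \ref{main}. Fix $B_R\Subset\Omega$ and put $H=1+\|\bar h\|_{L^n(B_R)}$.

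Since $F(x,\cdot)$ is convex and even, $0\le F(x,0)\le F(x,Du)$, so $F(\cdot,0)$ is locally integrable. Adding a locally integrable function of $x$ to $F$ affects neither (F1)--(F3) nor minimality. We may therefore assume that $F(x,0)=\nu:=\lambda/p^2$.

The eigenvalues of the Hessian of $V^p$ lie between $p\min\{1,p-1\}V^{p-2}$ and $p^2V^{p-2}$. By (F1), it follows that
\[
F(x,\xi)=\nu V(\xi)^p+W(x,|\xi|),
\]
where $W(x,\cdot)$ is convex and of class $C^2$ on $[0,\infty)$, with $W(x,0)=W'(x,0)=0$. Primes denote derivatives in the second variable. Define $W_k$, for integers $k\ge1$, by
\begin{equation}\label{trunc}
W_k(x,0)=0,\qquad W_k'(x,t)=\int_k^{k+1}W'(x,\min\{t,s\})\,{\mathrm d}s .
\end{equation}
Then $W_k''=\min\{1,(k+1-t)_+\}\,W''$ is continuous in $t$, we have $W_k=W$ for $t\le k$, and
\begin{equation}\label{monotone}
0\le W_k'\le W',\qquad0\le W_k''\le W'',\qquad0\le W_k\uparrow W\ \text{ as }k\to\infty .
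\end{equation}
By (F2), $W_k'$ and $W_k''$ are bounded by a constant $C_k$. Moreover $W_k''=0$ for $t\ge k+1$.

\begin{lemma}\label{approx}
There are integrands $F_k$ on $\overline{B_R}\times\R^n$, convex in $\xi$, with the following properties.
\begin{itemize}
\item[\rm(i)] $F_k$ satisfies {\rm(R1)} and {\rm(R2)} with the same $g,\Phi,H$, with a function $h_k$ in place of $h$, and with $\nu p\min\{1,p-1\}$ and $n\Lambda$ in place of $\lambda$ and $\Lambda$.
\item[\rm(ii)] $(F_k)_\xi$ satisfies the assumptions of Theorem \ref{classical}, with $L$ depending on $k$.
\item[\rm(iii)] For every $w\in W^{1,p}(B_R)$,
\[
\int_{B_R}\big|F_k(x,Dw)-\nu V(Dw)^p-W_k(x,|Dw|)\big|\dx\le\frac1k\|Dw\|_{L^p(B_R)} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta_\varepsilon\ge0$ be a standard mollifier in the variable $x$, with $\varepsilon<\operatorname{dist}(B_R,\partial\Omega)$, and set
\[
\Delta_\varepsilon(x)=\sup_{t\ge0}\big|(\eta_\varepsilon*W_k')(x,t)-W_k'(x,t)\big|\le C_k .
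\]
For a.e.\ $x$, the expression under the supremum tends to $0$ at every rational $t$ as $\varepsilon\to0$. It is also $2C_k$-Lipschitz in $t$ and constant for $t\ge k+1$. Hence $\Delta_\varepsilon\to0$ a.e. By dominated convergence we can fix $\varepsilon=\varepsilon_k$ such that
\[
\|\Delta_\varepsilon\|_{L^{p/(p-1)}(B_R)}\le\frac1k,\qquad\|\eta_\varepsilon*\bar h\|_{L^n(B_R)}\le H .
\]
Define
\[
F_k(x,\xi)=\nu V(\xi)^p+(\eta_\varepsilon*W_k)(x,|\xi|),\qquad h_k=\eta_\varepsilon*h .
\]
Then $(F_k)_\xi\in C^1(\overline{B_R}\times\R^n)$. Since $|\eta_\varepsilon*W_k-W_k|(x,t)\le\Delta_\varepsilon(x)\,t$, H\"older's inequality gives (iii).

The Hessian of $\xi\mapsto W_k(x,|\xi|)$ has the radial eigenvalue $W_k''$ and the tangential eigenvalue $W_k'/|\xi|$, and likewise for $W$. So \eqref{monotone} gives, in the sense of matrices,
\[
\nu(V^p)_{\xi\xi}\le(F_k)_{\xi\xi}\le\eta_\varepsilon*F_{\xi\xi},
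\]
which proves (F1) and (F2) for $F_k$. By (F3), $|D_xW'(x,t)|\le h(x)\gamma(t)$, where
\[
\gamma(t)=(1+t^2)^{\frac{p-1}2}g\big((1+t^2)^{\frac12}\big)
\]
is non decreasing. Hence \eqref{trunc} yields $|(F_k)_{\xi x}(x,\xi)|\le h_k(x)\gamma(|\xi|)$, which is (F3). Convolving \eqref{split} with $\eta_\varepsilon$ gives (R2) for $h_k$. This proves (i).

Finally, the $\xi$-gradient of $(\eta_\varepsilon*W_k)(x,|\xi|)$ is bounded, and so are the $x$-derivatives of this gradient. The $\xi$-Hessian is at most $C(k)/V\le C(k)V^{p-2}$, because $p>1$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $w\in X:=u+W^{1,p}_0(B_R)$ write
\[
\mathcal P(w)=\nu\int_{B_R}V(Dw)^p\dx,\qquad\mathcal W(w)=\int_{B_R}W(x,|Dw|)\dx,
\]
and define $\mathcal W_k$ in the same way from $W_k$. The function $u$ minimizes $\mathcal P+\mathcal W$ on $X$ and has finite energy. By the strict convexity of $\mathcal P$, it is the only minimizer.

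Let $v_k$ be the minimizer of $\int_{B_R}F_k(x,Dw)\dx$ on $X$, given by the direct method. By Lemma \ref{approx}(ii), it solves the Euler--Lagrange equation, and by Theorem \ref{classical} it satisfies (R3). Comparing $v_k$ with $u$ and using Lemma \ref{approx}(iii) and \eqref{monotone}, we get for $l\le k$
\[
\mathcal P(v_k)+\mathcal W_l(v_k)\le\mathcal P(u)+\mathcal W(u)+\frac1k\Big(\|Du\|_{L^p(B_R)}+\|Dv_k\|_{L^p(B_R)}\Big).
\]
Since $p>1$, the sequence $(v_k)$ is bounded in $W^{1,p}(B_R)$. We pass to a subsequence converging weakly to some $v\in X$. The convex functionals $\mathcal P$ and $\mathcal W_l$ are weakly lower semicontinuous. Letting $k\to\infty$, and then $l\to\infty$ by monotone convergence, we obtain
\[
\mathcal P(v)+\mathcal W(v)\le\limsup_{k\to\infty}\mathcal P(v_k)+\mathcal W(v)\le\mathcal P(u)+\mathcal W(u).
\]
Uniqueness gives $v=u$. Cancelling the finite term $\mathcal W(u)$, we find $\limsup_k\mathcal P(v_k)\le\mathcal P(u)$. As $V(\xi)\le1+|\xi|\le\sqrt2\,V(\xi)$, it follows that $E_{v_k}\le2E$ for large $k$.

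By Lemma \ref{approx}(i), Theorem \ref{apriori} applies to $v_k$ with a constant independent of $k$. For large $k$ it gives
\[
\|Dv_k\|_{L^\infty(B_\rho)}\le(\LL^{-1})^{**}(2CE)+\frac{2CE}{(R-\rho)^{4\kappa}} .
\]
This bound passes to the weak limit $u$, which proves \eqref{estimate}. Since $B_R\Subset\Omega$ was arbitrary, $u\in W^{1,\infty}_{\loc}(\Omega)$.
\end{proof}

\end{document}
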